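# A short proof that the Lie algebra of type $G_2$ is rational over its adjoint quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the split simple group of type $G_2$ over an arbitrary field $k$, with Lie algebra $\mathfrak g$. We give an elementary proof of the theorem of Anderson, Florence and Reichstein that $k(\mathfrak g)$ is purely transcendental over $k(\mathfrak g)^G$. The proof uses linear algebra in the split octonions and one $3\times3$ determinant. It gives explicit generators in every characteristic.

## 1. Introduction

Colliot-Thélène, Kunyavskiĭ, Popov and Reichstein [CKPR] asked whether the function field of a split reductive Lie algebra is purely transcendental over the field of adjoint invariants. In characteristic zero they reduced the question to simple groups. They showed that the answer is yes for types $A_n$ and $C_n$, and no for all other types except possibly $G_2$. Anderson, Florence and Reichstein [AFR, Theorem 2] answered the question positively for $G_2$. We prove their theorem in the following form.

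**Theorem.** *Let $k$ be any field, $G$ the split simple $k$-group of type $G_2$, and $\mathfrak g$ its Lie algebra. There are elements $Q,P,u_1,\dots,u_{12}$, algebraically independent over $k$, such that*
$$k(\mathfrak g)=k(Q,P,u_1,\dots,u_{12})\qquad\text{and}\qquad k(\mathfrak g)^G=k(Q,P).$$
*In particular, $k(\mathfrak g)$ is purely transcendental over $k(\mathfrak g)^G$.*

**The previous proof.** The only earlier proof I know is that of [AFR]. It has three stages.

1. The generic orbit is identified with a twist of $G/T$ by a torsor under the Weyl group $W$, where $T$ is a maximal torus.
2. A parabolic subgroup is shown to be special and rational, and to act generically freely on $G/T$. This reduces the problem to a twisted torus quotient of a five-dimensional quadric.
3. An equivariant Cremona transformation turns the quotient into a quadric threefold. Its twists are rational by Hilbert's Theorem 90 and Springer's theorem on odd-degree extensions.

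**What is new.** The proof below replaces all three stages by an explicit change of variables. It uses no torsors, Galois cohomology, quotient varieties or parabolic subgroups, and it does not use Springer's theorem or any result of [AFR] or [CKPR].

It also treats characteristic 2 directly. In that case $-1\in W$ acts trivially on $\mathfrak t=\operatorname{Lie}T$, so $k(\mathfrak t)/k(\mathfrak t)^W$ is not a $W$-torsor, and the first stage above (Proposition 4 in the arXiv version of [AFR]) does not apply as written.

**The idea.** A generic derivation of the octonions has a quadratic subalgebra $C$ as its kernel. On $C^\perp$ it acts by a $3\times3$ skew-Hermitian matrix, with characteristic polynomial $\lambda^3+Q\lambda-R\sqrt\delta$, where $\delta$ is the discriminant of $C$. We show that $\delta,Q,R$ are part of a system of birational coordinates on $\mathfrak g$. The invariants of $G$ are $Q$ and $\delta R^2$. The second is *linear in $\delta$*, so it can replace $\delta$ as a coordinate. In characteristic 2 one uses $\sqrt\delta$ and $R\sqrt\delta$, which are then rational functions.

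The subgroups $SU_3\subset G_2$ attached to quadratic subalgebras go back to Jacobson [J]. They were used to study maximal tori of $G_2$ by Beli, Gille and Lee [BGL] and by Fiori [F]. We prove the one fact about them that we need.

### Standard facts used

We use the following description of $G$, valid in every characteristic [SV, Chapters 1 and 2].

The split octonion algebra $\mathbb O$ has coordinates $(\alpha,\beta,v,w)\in k\times k\times k^3\times k^3$, with unit $1=(1,1,0,0)$ and norm $N=\alpha\beta-v\cdot w$. Put $\langle x,y\rangle=N(x+y)-N(x)-N(y)$ and $\bar x=\langle x,1\rangle-x$. Then
$$N(xy)=N(x)N(y),\qquad x^2-\langle x,1\rangle x+N(x)=0,$$
$$x(xy)=x^2y,\qquad \langle xy,z\rangle=\langle y,\bar xz\rangle. \tag{1}$$

The group $G$ is $\operatorname{Aut}(\mathbb O)$, and it preserves $N$. Its Lie algebra $\mathfrak g$ is the 14-dimensional algebra of derivations of $\mathbb O$. Thus every $D\in\mathfrak g$ satisfies $D1=0$ and $\langle Dx,x\rangle=0$.

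A field written as a subscript denotes extension of scalars.

## 2. The generic quadratic subalgebra

Let $F=k(s,\nu,v_2,v_3,w_2,w_3)$ be a rational function field in six variables, and put
$$n=\bigl(s,\ 0,\ (1,v_2,v_3),\ (-\nu-v_2w_2-v_3w_3,\ w_2,\ w_3)\bigr)\in\mathbb O_F.$$
Then $n^2-sn+\nu=0$. So $C=F\oplus Fn$ is a separable quadratic field extension of $F$, with nontrivial automorphism $x\mapsto\bar x$. Put
$$j=n-\bar n,\qquad \delta=j^2=s^2-4\nu\ne0,$$
and note that $\bar j=-j$.

The Gram determinant of $1,n$ is $-\delta$, so $\mathbb O_F=C\oplus M$ with $M=C^\perp$. By (1), left multiplication makes $M$ a $C$-vector space of dimension 3, and the rule
$$\operatorname{Tr}_{C/F}\bigl(\gamma\,h(x,y)\bigr)=\langle\gamma x,y\rangle\qquad\text{for all }\gamma\in C$$
defines a nondegenerate Hermitian form $h$ on $M$. Linearizing $N(\gamma x)=N(\gamma)N(x)$ in $\gamma$ gives $\langle\gamma x,x\rangle=\operatorname{Tr}_{C/F}(\gamma)N(x)$. Hence $h(x,x)=N(x)$.

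The norm vanishes on the 4-dimensional subspace $\{\beta=0,\ w=0\}$ of $\mathbb O_F$. This subspace meets $M$ nontrivially, since $M$ has codimension 2. So $h$ is isotropic, and it is the orthogonal sum of a hyperbolic plane and a line. Fix a $C$-basis $m_1,m_2,m_3$ of $M$ in which the matrix of $h$ is an $F^\times$-multiple of
$$\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.$$

In this basis, a matrix $A$ is self-adjoint exactly when its reflection in the antidiagonal is $\bar A$. The skew-adjoint matrices are the $jA$ with $A$ self-adjoint. They form a 9-dimensional Lie algebra $\mathfrak u$ over $F$, and $\mathfrak u\otimes_FC=\mathfrak{gl}_3(C)$.

**Lemma.** *If $A$ is self-adjoint and has trace zero, then the endomorphism of $\mathbb O_F$ equal to $0$ on $C$ and to $jA$ on $M$ lies in $\mathfrak g_F$.*

*Proof.* Every $D\in\mathfrak g_F$ satisfies $\langle Dn,n\rangle=0$ and $\langle Dn,1\rangle=-\langle n,D1\rangle=0$, so $Dn\in M$. Therefore the Lie subalgebra $\mathfrak h=\{D\in\mathfrak g_F: Dn=0\}$ has dimension at least $14-6=8$.

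An element of $\mathfrak h$ kills $C$, so it is $C$-linear by the Leibniz rule. Being skew for $\langle\ ,\ \rangle$, it preserves $M$ and is skew-adjoint for $h$. Thus restriction to $M$ embeds $\mathfrak h$ in $\mathfrak u$ with codimension at most 1. We may therefore write
$$\mathfrak h_C=\{X\in\mathfrak{gl}_3(C):\operatorname{tr}(BX)=0\}$$
for some matrix $B$, possibly zero.

For $X,Y\in\mathfrak h_C$ we have $\operatorname{tr}([B,X]Y)=\operatorname{tr}(B[X,Y])=0$. Hence $[B,\mathfrak h_C]\subseteq CB$, and $\operatorname{ad}B$ has rank at most 2. A nonscalar $3\times3$ matrix has a centralizer of dimension at most 5, so $B$ is scalar. Therefore $\mathfrak h=\mathfrak h_C\cap\mathfrak u$ contains every element of $\mathfrak u$ of trace zero. ∎

## 3. Proof of the theorem

### Step 1. A generic element of $\mathfrak g$

Adjoin eight indeterminates to $F$:
$$\Omega=F(a_0,a_1,b_0,b_1,d_0,d_1,c,f).$$
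This field has transcendence degree 14 over $k$. In the field $C_\Omega=\Omega\oplus\Omega n$ put
$$a=a_0+a_1n,\qquad b=b_0+b_1n,\qquad d=d_0+d_1n,$$
$$e=-a-\bar a=-2a_0-sa_1.$$
The matrix
$$A=\begin{pmatrix}a&b&c\\ fd&e&\bar b\\ f&f\bar d&\bar a\end{pmatrix}$$
is self-adjoint and has trace zero. Let $D$ be the endomorphism of $\mathbb O_\Omega$ equal to $0$ on $C_\Omega$ and to $jA$ on $M_\Omega$. The Lemma is an inclusion of $F$-vector spaces, so it remains true over $\Omega$. Hence $D\in\mathfrak g_\Omega$.

Let $L\subseteq\Omega$ be the field generated over $k$ by the 14 coordinates of $D$ in a $k$-basis of $\mathfrak g$. We claim that $L=\Omega$.

We have $\det A\neq0$, because it specializes to $1$ at $a=c=d=0$, $b=f=1$. So $\ker D=\Omega\oplus\Omega n$. It follows that $n$ is the unique solution $y\in\mathbb O_\Omega$ of the linear system
$$Dy=0,\qquad \beta(y)=0,\qquad v_1(y)=1.$$
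This system has coefficients in $L$. Hence $n\in\mathbb O_L$, and so $F\subseteq L$. Now $Dm_i\in M_L$ for each $i$, so the entries of $A$ lie in $L\oplus Ln$. This puts the eight indeterminates in $L$ and proves the claim.

The 14 coordinates of $D$ generate a field of transcendence degree 14, so they are algebraically independent. Evaluation at $D$ is therefore a $k$-isomorphism $k(\mathfrak g)\to\Omega$. We identify these two fields.

### Step 2. The characteristic polynomial of $A$ supplies two coordinates

Write $\det(\lambda I-A)=\lambda^3+q\lambda-r$. Then $q,r\in\Omega$, since $A$ is self-adjoint. Summing the principal $2\times2$ minors gives
$$q=a\bar a-e^2-f\,(c+bd+\bar b\bar d).\tag{2}$$
Define $\mu,z_0,z_1\in\Omega$ by
$$\mu=e-fd\bar d,\qquad z=z_0+z_1n=b-\bar d\,(a-\mu).$$
Here $z\ne0$, because $z-b$ does not involve $b_0$ or $b_1$.

In $A-\mu I$, subtract $d$ times the third row from the second row. Then subtract $\bar d$ times the first column from the second column. This gives
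$$r-q\mu-\mu^3=\det(A-\mu I)=\det\begin{pmatrix}a-\mu&z&c\\0&0&\bar z\\ f&0&\bar a-\mu\end{pmatrix}=f\,z\bar z.\tag{3}$$
It follows that
$$\Omega=F(q,\ r,\ \mu,\ a_0,\ d_0,\ d_1,\ z_0,\ z_1).\tag{4}$$
Indeed, from the elements on the right we recover, in order:

* $f$, from (3);
* $e=\mu+fd\bar d$, and then $a_1=-(e+2a_0)/s$;
* $b=z+\bar d(a-\mu)$, that is, $b_0$ and $b_1$;
* $c$, from (2).

### Step 3. Exchanging two coordinates for invariants

Put $Q=\delta q$ and $R=\delta r$. Since $\delta\in F^\times$, we may replace $q,r$ by $Q,R$ in (4).

The characteristic polynomial of $jA$ over $C_\Omega$ is $\lambda^3+Q\lambda-jR$. Its characteristic polynomial as an $\Omega$-linear map is the product of this polynomial and its conjugate. So the characteristic polynomial of $D$ on $\mathbb O_\Omega$ is
$$\lambda^2\bigl((\lambda^3+Q\lambda)^2-\delta R^2\bigr)=\lambda^8+2Q\lambda^6+Q^2\lambda^4-(s^2-4\nu)R^2\lambda^2.\tag{5}$$
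The coefficients of (5) lie in $k(\mathfrak g)^G$.

* **If $\operatorname{char}k\ne2$,** put $P=(s^2-4\nu)R^2$ and $\rho=R$. By (5), $Q$ and $P$ are invariant. Since $\nu=(s^2-P/R^2)/4$, we may replace the generator $\nu$ by $P$.

* **If $\operatorname{char}k=2$,** put $P=sR$ and $\rho=\nu$. By (5), $Q^2$ and $P^2$ are invariant. Then so are $Q$ and $P$: invariance can be tested on the points of the smooth group $G$ over an algebraic closure, and squaring is injective. Since $R=P/s$, we may replace the generator $R$ by $P$.

In both cases $k(Q,P)\subseteq k(\mathfrak g)^G$, and
$$k(\mathfrak g)=k(Q,P)\,(\rho,\ s,\ v_2,\ v_3,\ w_2,\ w_3,\ \mu,\ a_0,\ d_0,\ d_1,\ z_0,\ z_1).\tag{6}$$
There are 14 generators in all, so they are algebraically independent over $k$.

### Step 4. There are no other invariants

By (6), $k(\mathfrak g)$ is purely transcendental over $k(Q,P)$, so $k(Q,P)$ is algebraically closed in $k(\mathfrak g)$. It therefore suffices to know that $k(\mathfrak g)^G$ has transcendence degree at most 2 over $k$. We recall the standard argument.

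We may assume that $k$ is algebraically closed. Let $\mathfrak t$ be the Lie algebra of a maximal torus. Each root of $G_2$ belongs to a basis of the character lattice, so its differential is nonzero in every characteristic. Choose $t\in\mathfrak t$ at which none of these differentials vanishes. Then $[\mathfrak g,t]+\mathfrak t=\mathfrak g$. So the action map $G\times\mathfrak t\to\mathfrak g$ has surjective differential at $(1,t)$, and it is dominant.

The domain of an invariant rational function is a nonempty $G$-stable open set, so it meets $\mathfrak t$. Restriction therefore embeds the field $k(\mathfrak g)^G$ in $k(\mathfrak t)$, which has transcendence degree 2.

Thus $k(\mathfrak g)^G=k(Q,P)$ over the original field $k$, and (6) proves the theorem. ∎
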